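\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Sec}[1]{\refstepcounter{section}\subsection*{\thesection}\label{#1}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\CN{\CC^{N|N}}
\def\pN{\mathfrak{p}_N}
\def\XpN{\operatorname{X}(\pN)}
\def\YpN{\operatorname{Y}(\pN)}
\def\YN{\operatorname{Y}(\mathfrak{gl}_N)}
\def\Res{\operatorname{Res}}
\def\Alt{\operatorname{Alt}}
\def\End{\operatorname{End}}
\def\ad{\operatorname{ad}}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\de{\delta}
\def\ze{\zeta}
\def\bi{\bar\imath}
\def\bj{\bar\jmath}
\def\bk{\bar k}
\def\bl{\bar l}
\def\bh{\bar h}
\def\half{\tfrac12}
\def\ee{\mathbf{e}}
\def\ii{\mathbf{i}}
\def\nn{\mathbf{n}}
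\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\bg{{\boldsymbol\gamma}}
\def\EC{\mathcal{E}}
\def\FC{\mathcal{F}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Irreducible characters of the periplectic Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the characters of all irreducible finite-dimensional
representations of the Yangian of the periplectic Lie superalgebra.
Their weight spaces are realized in the cohomology of real manifolds,
attached to a quiver with antilinear arrows and a quaternionic vertex.
We also prove that these characters have no signed counting formula,
such as those of Kazhdan--Lusztig theory, unless the counting
hierarchy collapses.
\end{abstract}

\noindent\textbf{Keywords:} character, Lie superalgebra, quiver moduli, Yangian

\smallskip
\noindent\textbf{Subject Classifications:} 16G20, 17B10, 17B37, 68Q17

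%======================================================================
\Sec{s1}

The periplectic Lie superalgebra $\pN$ consists of the linear
transformations of $\CN$ which preserve a non-degenerate odd symmetric
form. Nazarov introduced its Yangian $\YpN$ in \cite{N1} and
investigated it in \cite{N2}. It is a quotient of the extended Yangian
$\XpN$, an algebra built from an $R$-matrix with poles both at $u=v$ and
at $u=-v$. In \cite{N2} he proposed to study the irreducible
finite-dimensional representations of $\YpN$. Here we compute the
characters of all of them, for every $N$. We work with $\XpN$, whose
irreducible representations include those of $\YpN$.

By the character we mean the collection of dimensions of the generalized
eigenspaces of the Gelfand--Tsetlin subalgebra. This is the analogue of
the $q$-character of \cite{FR}. It determines the ordinary character and
the dimension. For $\YN$ the irreducible characters are expressed
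through Kazhdan--Lusztig polynomials \cite{A}. For simply laced quantum
loop algebras they come from complex quiver varieties \cite{Na}.
Negu\c{t} described them by iterated residues for all quantum loop
algebras \cite{Ne}; see \cite{NW} for the twisted case. For the general
linear and orthosymplectic super Yangians the irreducible
finite-dimensional representations are classified, see \cite{Z},
\cite{HuL} and the references there. For the queer Yangian a Drinfeld
presentation was found in \cite{CW}. None of these works covers $\pN$.

Our answer involves the quiver $\Gamma$ defined in Section \ref{s9}.
It is obtained from the quiver of type $A_N$ in \cite{HL} by removing the
arrows within the last row and then folding that row in two. The highest
weight of an irreducible module $L$ gives an integer function $\ww$ on
the vertices of $\Gamma$. The generalized eigenspaces $L_\vv$ are
labelled by dimension vectors $\vv$. Theorem \ref{T1} identifies the dual
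of every $L_\vv$ with the image of an explicit map between spaces of
polynomials. Thus $\dim L_\vv$ is the rank of an integer matrix written
down from $\vv$ and $\ww$ alone.

Theorem \ref{T2} is the geometric form of the answer. Let $M(\vv,\ww)$
be the moduli space of stable framed representations of $\Gamma$, where
the arrows crossing the fold are \emph{antilinear} and the space at the
fixed point of the fold is \emph{quaternionic}. This is a real manifold.
We show that
$$
L_\vv^{\,*}\,\cong\,\operatorname{im}\bigl(\,H^*_c(M(\vv,\ww))\to
H^*(M(\vv,\ww))\,\bigr)
$$
unless the support of $\vv$ contains the unique oriented $2$-cycle of
$\Gamma$. In that case explicit non-compact cycles are added to the
compact ones. They account for an extra generator, which is needed in the
raising half of $\XpN$ but not in the lowering half.

Since our manifolds are real, the decomposition theorem used in
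\cite{Na} does not apply to them. Theorem \ref{T3} shows that the
obstruction lies in the characters themselves. By \cite{A} and \cite{B}
the multiplicities for $\YN$ are signed counts of objects recognizable in
polynomial time. We prove that no such formula, uniform in $N$, exists
for $\YpN$ unless the counting hierarchy collapses.

The residue pairing and its localization in Sections \ref{s8} and
\ref{s9} follow the method of \cite{Ne}. Sections \ref{s3} to \ref{s7}
provide the structure theory needed to apply it. There we use Gauss
decomposition as in \cite{BK}, and fusion as in \cite{JLM}. For framed
moduli of complex quivers and the shuffle operators on their cohomology
see \cite{ER,S}. Our representations of $\Gamma$ are those of a real
species \cite{DR}. The proof of Theorem \ref{T3} uses the guessing
argument of Chan and Pak \cite{CP}. From \cite{N2} we need only the facts
recalled in the next section. In particular, we use no
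Poincar\'e--Birkhoff--Witt theorem.

%======================================================================
\Sec{s2}

All algebras and modules are complex and $\ZZ_2$-graded. Tensor products
obey the sign rule, and $[\ ,\,]$ denotes the supercommutator. The basis
vectors $\ep_i$ of $\CN$ are labelled by $i=\pm1,\dots,\pm N$. The parity
$\bi$ is $0$ for $i>0$ and $1$ for $i<0$. With $\ep_{ij}$ the matrix
units, put
\begin{gather*}
P=\sum_{i,j}\ep_{ij}\ot\ep_{ji}\,(-1)^{\bj},\qquad
Q=\sum_{i,j}\ep_{ij}\ot\ep_{-i,-j}\,(-1)^{\bi\bj+\bi+\bj},\\
R(u,v)=1-\frac{P}{u-v}+\frac{Q}{u+v}\,.
\end{gather*}
This function solves the Yang--Baxter equation \cite[Theorem 1]{N2}. The
algebra $\XpN$ is generated by the coefficients of the series
$T_{ij}(u)=\de_{ij}+T_{ij}^{(1)}u^{-1}+\dots$ of parity $\bi+\bj$. In
terms of $T(u)=\sum\ep_{ij}\ot T_{ij}(u)$ its relations are
\begin{equation}\label{rtt}
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v).
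\end{equation}
Written out as in \cite[Section 6]{N2}, they read
\begin{align}
[T_{ij}(u),T_{kl}(v)]={}&
\frac{T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)}{u-v}\,
(-1)^{\bi\bk+\bi\bl+\bk\bl}\notag\\
&-\de_{-i,k}\sum_h\frac{T_{hj}(u)T_{-h,l}(v)}{u+v}\,
(-1)^{\bh\bl+\bi\bl+\bi}\notag\\
&+\de_{j,-l}\sum_h\frac{T_{k,-h}(v)T_{ih}(u)}{u+v}\,
(-1)^{\bh\bk+\bi\bk+\bi\bl+\bh}.\label{rel}
\end{align}
The coefficient at $u^{-1}$ gives, with the argument $v$ omitted,
\begin{align}
[T^{(1)}_{ij},T_{kl}]={}&(\de_{kj}T_{il}-\de_{il}T_{kj})
(-1)^{\bi\bk+\bi\bl+\bk\bl}\notag\\
&-\de_{-i,k}T_{-j,l}(-1)^{\bj\bl+\bi\bl+\bi}
+\de_{j,-l}T_{k,-i}(-1)^{\bi\bl+\bi}.\label{one}
\end{align}
If $T^{(r)}_{ij}$ is given degree $r$, then by \eqref{rel} the generators
supercommute modulo lower degree. So for any order on the generators the
ordered monomials span $\XpN$.

The algebra $\XpN$ has the usual matrix comultiplication. For $t\in\CC$
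it has the representation $\rho_t:T(u)\mapsto R(u,t)$ on $\CN$. Order the
indices as $1,\dots,N,-N,\dots,-1$ and let $G(u)$ be the matrix with the
entries $T_{ij}(u)(-1)^{\bi\bj+\bj}$. These signs turn the product in
$\End\CN\ot\XpN$ into the ordinary matrix product. By
\cite[Sections 8, 9, 11]{N2} there is a group-like series $Z(u)$ with
even central coefficients such that
\begin{equation}\label{inv}
\text{the entry of $G(u)^{-1}$ in row $i$ and column $j$ is }\
Z(-u)^{-1}\,T_{-j,-i}(-u).
\end{equation}
We have $\rho_t(Z(u))=1-(u+t)^{-2}$. Multiplying $T(u)$ by a scalar
series $c(u)$ with leading term $1$ is an automorphism, and it multiplies
$Z(u)$ by $c(u)c(-u)$. The Yangian $\YpN$ is the quotient of $\XpN$ by
the relation $Z(u)=1$.

%======================================================================
\Sec{s3}

Suppose that $N>1$. Give $\ep_1$ and $\ep_{-1}$ the \emph{levels} $1$ and
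$-1$. The other basis vectors get level $0$, and span a subspace
$U\cong\CC^{N-1|N-1}$. Levels add in tensor products, and are preserved
by $P$ and $Q$. Write the part of $T(u)$ corresponding to
$\CC\ep_1\oplus U$ in the block form
$$
\begin{pmatrix}a(u)&b(u)\\ c(u)&d(u)\end{pmatrix}
\quad\text{and put}\quad
S(u)=d(u)-c(u)\,a(u)^{-1}b(u).
$$
Here $a(u)=T_{11}(u)$, and $[a(u),a(v)]=0$ by \eqref{rel}.

\begin{proposition}\label{P1}
The series $a(v)$ commutes with $S(u)$. The assignment
$T(u)\mapsto S(u-\half)$ defines a homomorphism
$\operatorname{X}(\mathfrak p_{N-1})\to\XpN$.
\end{proposition}

\begin{proof}
The operator $K(u)=R(u,u-1)$ vanishes on level $2$ and equals $1-P$ on
level $1$. Let $\Pi$ be the projector equal to $(1-P)/2$ on level $1$ and
to zero on the other levels. Identify $U$ with its image by
$x\mapsto\ep_1\ot x-x\ot\ep_1$. By \eqref{rtt} we can put
$$
\tau(u)=\Pi\,T_1(u)\,T_2(u-1)\,\Pi=\Pi\,T_2(u-1)\,T_1(u)\,\Pi\,.
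$$
Apply $T_2(u-1)T_1(u)$ to $\ep_1\ot x-x\ot\ep_1$. The result lies in the
image of $K(u)$. So its component of level $2$ vanishes, that is
\begin{equation}\label{ab}
b(u)\,a(u)^{-1}=a(u-1)^{-1}\,b(u-1).
\end{equation}
Its component of level $1$ is antisymmetric. Reading off the part in
$\ep_1\ot U$ gives
$$
\tau(u)=d(u-1)\,a(u)-c(u-1)\,b(u)=S(u-1)\,a(u).
$$
Reading off the part in $U\ot\ep_1$ shows that $\tau(u)$ acts as
$a(u-1)\,d(u)$ on any vector annihilated by the entries of $c(u)$.

Consider the representation $T(u)\mapsto R_{01}(u,v)R_{02}(u,v-1)$ on
$(\CN)^{\ot2}$. By the Yang--Baxter equation it preserves the image of
$K(v)$, whose top level is $\operatorname{im}\Pi$. The entries of $c(u)$
raise the level, so they annihilate $\operatorname{im}\Pi$. On this
subspace $a(u)$ acts as $1-(u-v)^{-1}$. To find the action of $d(u)$,
apply $R_{01}(u,v)R_{02}(u,v-1)$ to
$x\ot\ep_1\ot y-x\ot y\ot\ep_1$ with $x,y\in U$, and take the part in
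$U\ot\ep_1\ot U$. With $P$ and $Q$ now referring to $U\ot U$, the two
summands contribute
$$
1-\frac{P}{u-v+1}+\frac{Q}{u+v-1}
\qquad\text{and}\qquad
-\frac{P}{(u-v)(u-v+1)}\,.
$$
The total is the $R$-matrix $R(u-\half,v-\half)$ for $U$.

By \eqref{rtt} the order of the factors in
$T_1(u)T_2(u-1)T_3(v)T_4(v-1)$ is reversed by
$$
R_{23}R_{24}R_{13}R_{14}\,K_{12}K_{34}
=K_{12}K_{34}\,R_{14}R_{13}R_{24}R_{23}\,,
$$
where the four tensor factors carry the arguments $u,u-1,v,v-1$. On
level $2$ we have $K_{12}K_{34}=4\,\Pi\ot\Pi$. So on that level the
displayed operator is divisible by $\Pi\ot\Pi$ on both sides. On
$U\ot U$ it is four times the image of $\tau(u)$ in the above
representation. Hence it is a non-zero scalar multiple of
$R(u-\half,v-\half)$. Multiplying the reversal relation by $\Pi\ot\Pi$ on
both sides, we get
$$
R(u-\half,v-\half)\,\tau_1(u)\,\tau_2(v)
=\tau_2(v)\,\tau_1(u)\,R(u-\half,v-\half).
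$$
Apply the same argument to level $2$ of $T_1(u)T_2(u-1)T_3(v)$. Now the
reversing operator acts on $U\ot\ep_1$. It is a non-zero scalar there,
because under $\rho_v$ the vector $\ep_1$ is annihilated by $c(u)$, while
$a(u)$ and $d(u)$ act on it as scalars. So $a(v)$ commutes with
$\tau(u)$. Both statements follow, since $S(u-1)=\tau(u)\,a(u)^{-1}$.
\end{proof}

%======================================================================
\Sec{s4}

Take the Gauss decomposition $G(u)=F(u)H(u)E(u)$. Here $F(u)$ and $E(u)$
are lower and upper unitriangular, while $H(u)$ is diagonal with the
entries $h_1(u),\dots,h_{2N}(u)$. From now on the subscripts of
$G,F,E$ are the positions $1,\dots,2N$. The homomorphism of Proposition
\ref{P1} raises all subscripts of $F,h,E$ by $1$ and replaces $u$ by
$u-\half$. Iterating it, we can carry identities from the cases $N=1,2$
to the middle of our matrices. We will call this \emph{reduction} to
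these cases. Proposition \ref{P1} also shows that $h_a(u)$ with $a<N$
commutes with $E_{N,N+1}(v)$ and $F_{N+1,N}(v)$.

The series $T_{ij}(u)$ with $i,j>0$ satisfy the relations of $\YN$. Hence
the coefficients of $h_1(u),\dots,h_N(u)$ commute. They generate the
\emph{Gelfand--Tsetlin subalgebra}. The principal quantum minors are
$$
A_j(u)=h_1(u)\,h_2(u-1)\cdots h_j(u-j+1),\qquad 0\le j\le N.
$$
The inverse of the transpose of $(T_{ij}(u))_{i,j>0}$ has the last
diagonal entry $A_{N-1}(u-1)A_N(u)^{-1}$, see
\cite[Sections 1.9, 1.11]{M}. Now the Schur complement of the upper left
$N\times N$ block of $G(u)$ is inverse to the lower right block of
$G(u)^{-1}$. So by \eqref{inv} the series $h_a(u)$ with $a>N$ can be
expressed through $Z(u)$ and the $T_{ij}(u)$ with $i,j>0$, and
\begin{equation}\label{hN}
h_{N+1}(u)=Z(-u)\,A_{N-1}(-u-1)\,A_N(-u)^{-1}.
\end{equation}

Let $N>1$. Compare the last column and the last row of
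$G^{-1}=E^{-1}H^{-1}F^{-1}$ with \eqref{inv}. Using \eqref{ab} and the
relation $T_{11}(u)T_{21}(u-1)=T_{21}(u)T_{11}(u-1)$, we get
\begin{gather}
E_{2N-1,2N}(u)=-E_{12}(-u-1),\qquad
F_{2N,2N-1}(u)=-F_{21}(-u-1),\label{refl}\\
E_{24}(u)-E_{23}(u)E_{34}(u)=E_{13}(-u-1)
\quad\text{if}\quad N=2.\label{refl2}
\end{gather}

For $1\le i<N$ put $\partial=\ad T^{(1)}_{i,i+1}$ and
$\partial'=\ad T^{(1)}_{i+1,i}$. Let $X$ be the matrix whose only
non-zero entries are $X_{i+1,i}=1$ and $X_{2N+1-i,2N-i}=-1$, and let $X'$
be its transpose. By \eqref{one} we have $\partial G=XG-GX$ and
$\partial'G=X'G-GX'$. Separating the strictly upper and lower triangular
parts, marked by $+$ and $-$, we obtain
\begin{align}
\partial F&=XF-FHXH^{-1},&\partial E&=-(EXE^{-1})_+\,E,\label{der}\\
\partial'E&=H^{-1}X'HE-EX',&\partial'F&=F\,(F^{-1}X'F)_-\,.\label{der2}
\end{align}

%======================================================================
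\Sec{s5}

First let $N=1$. Put $u=s-\half$ and $v=r-\half$. Write
$$
e(s)=E_{12}(u)=-T_{11}(u)^{-1}T_{1,-1}(u),\qquad
f(s)=F_{21}(u)=T_{-1,1}(u)\,T_{11}(u)^{-1}.
$$
The relations \eqref{rel} with $i=j=1$ and $(k,l)=(1,-1),(-1,1)$ become
\begin{align}
\frac{s+r}{s+r-1}\;h_1(u)^{-1}e(r)\,h_1(u)
&=e(r)+\frac{e(s)-e(r)}{s-r}+\frac{e(s)}{s+r-1}\,,\label{r1}\\
\frac{s+r}{s+r-1}\;h_1(u)\,f(r)\,h_1(u)^{-1}
&=f(r)+\frac{f(s)-f(r)}{s-r}-\frac{f(s)}{s+r-1}\,.\label{r2}
\end{align}
Clearing the denominators and setting $r=-s$ shows that $e(s)$ and
$f(s)/(2s-1)$ are even functions of $s$. By \eqref{one} the derivation
$\ad T^{(1)}_{-1,1}$ maps $T_{11}$ to $2T_{-1,1}$ and $T_{1,-1}$ to
$2T_{11}-2T_{-1,-1}$. Therefore
\begin{equation}\label{r3}
[\,T^{(1)}_{-1,1},e(s)]=2\,h_1(u)^{-1}h_2(u)-2,
\end{equation}
and the right hand side is even in $s$ too.

Now let $N$ be arbitrary, and let $i,j$ run through $1,\dots,N$. Define
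series $k_i$ and linear maps $p\mapsto e_i[p]$, $p\mapsto f_i[p]$ from
$\CC[z]$ to $\XpN$ as follows. The maps are applied coefficientwise to
series with coefficients in $\CC[z]$. For $i<N$ and $u=s-i/2$ put
$$
E_{i,i+1}(u)=e_i\Bigl[\frac1{s-z}\Bigr],\quad
F_{i+1,i}(u)=-f_i\Bigl[\frac1{s-z}\Bigr],\quad
h_i(u)^{-1}h_{i+1}(u)=k_i(s).
$$
For $u=s-N/2$, by reduction to $N=1$ we can put
$$
E_{N,N+1}(u)=e_N\Bigl[\frac1{s^2-z}\Bigr],\quad
F_{N+1,N}(u)=f_N\Bigl[\frac{2s-1}{s^2-z}\Bigr],\quad
h_N(u)^{-1}h_{N+1}(u)=k_N(s^2).
$$
If $N>1$, we will also need the single element
$$
e_*=T^{(1)}_{N-1,-N}\,.
$$
If $N=1$, all mention of $e_*$ is to be omitted. The elements
$e_N[p]$, $f_N[p]$, $e_*$ are odd, and the others are even. These
definitions are compatible with reduction.

For $1\le a\le N$ define $\eta_{aj}(u,z)$ by putting $s=u+j/2$ and
$$
\eta_{jj}=\frac{s-z-1}{s-z}\,,\quad
\eta_{j+1,j}=\frac{s-z+1}{s-z}\quad\text{for } j<N,\qquad
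\eta_{NN}=\frac{(s-1)^2-z}{s^2-z}\,.
$$
Also define the polynomials $\ze_{ij}(s,z)$ by
\begin{gather*}
\ze_{ii}=s-z-1\quad\text{for } i<N,\\
\ze_{i+1,i}=s-z+\half,\quad\ze_{i,i+1}=z-s-\half
\quad\text{for } i<N-1,\\
\ze_{N,N-1}=s-(z-\half)^2,\qquad\ze_{N-1,N}=z-(s+\half)^2.
\end{gather*}
All remaining $\eta_{aj}$ and $\ze_{ij}$ are equal to $1$. Put
$g_{ij}(s,z)=\pm\,\ze_{ji}(z,s)/\ze_{ij}(s,z)$, with the minus sign
exactly when $i=j<N$. Functions of two variables are expanded at infinity
in the first variable.

\begin{proposition}\label{P2}
For $1\le a\le N$ and all $i,j$ we have
\begin{gather}
h_a(u)^{-1}e_j[p]\,h_a(u)=e_j[\,p\,\eta_{aj}(u,z)],\qquad
h_a(u)\,f_j[p]\,h_a(u)^{-1}=f_j[\,p\,\eta_{aj}(u,z)],\label{he}\\
k_i(s)\,f_j[p]\,k_i(s)^{-1}=f_j[\,p\,g_{ij}(s,z)].\label{kf}
\end{gather}
For $r\ge0$ there is a linear combination $\pi_{jr}$ of the coefficients
of $\log A_j(u)$ such that
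\begin{equation}\label{pi}
[\pi_{jr},e_i[p]\,]=-\de_{ij}\,e_i[z^rp],\qquad
[\pi_{jr},f_i[p]\,]=\de_{ij}\,f_i[z^rp].
\end{equation}
\end{proposition}

\begin{proof}
For $j<N$ the relations \eqref{he} are those of $\YN$, see \cite{BK} or
\cite[Section 3.1]{M}. The case $a<j=N$ was noted in Section \ref{s4}.
For $a=j=N$ reduce to $N=1$. Substitute $1/(r^2-z)$ for $e(r)$ in the
right hand side of \eqref{r1}, and $(2r-1)/(r^2-z)$ for $f(r)$ in that
of \eqref{r2}. In each case the substituted function gets multiplied by
$\eta_{NN}\cdot(s+r)/(s+r-1)$, as one checks on the residues at $z=r^2$
and $z=s^2$. This proves \eqref{he}.

By \eqref{he} the minor $A_j(u)$ commutes with $e_i[p]$ and $f_i[p]$ for
$i\ne j$. For $i=j$ it produces the factor $\eta_{jj}(u-j+1,z)$. The
coefficients of $\log\eta_{jj}$ include polynomials in $z$ of every
degree. This gives \eqref{pi}.

For $i<N$ the relation \eqref{kf} is immediate from \eqref{he}. Put
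$u=s-N/2$. By \eqref{hN} the conjugation of $f_j[p]$ by $h_{N+1}(u)$
produces the factors
$$
1,\qquad\frac{s+z+\half}{s+z-\half}\,,\qquad\eta_{NN}(u,z)
$$
for $j<N-1$, $j=N-1$ and $j=N$ respectively. Dividing them by
$\eta_{Nj}(u,z)$ gives $g_{Nj}(s^2,z)$.
\end{proof}

%======================================================================
\Sec{s6}

Let $\Res_s$ denote the coefficient at $s^{-1}$ of a Laurent series in
$s^{-1}$.

\begin{proposition}\label{P3}
For all $i,j$ we have
\begin{equation}\label{ef}
[\,e_i[p],f_j[q]\,]=\de_{ij}\Res_s\,p(s)\,q(s)\,k_i(s).
\end{equation}
The element $e_*$ commutes with $f_i[q]$ for $i<N-1$. If
$\{i,j\}=\{N-1,N\}$ then
\begin{equation}\label{star}
[\,e_*,f_i[q]\,]=\Res_s\,q(s)\,k_i(s)\,
e_j\Bigl[\frac1{\ze_{ij}(s,z)}\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
For $i,j<N$ the relation \eqref{ef} holds in $\YN$, see
\cite[Section 3.1]{M}. For $i=j=N$ and $q=1$ it follows from \eqref{r3}.
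Applying $\ad\pi_{N1}$ repeatedly then gives it for all $q$. For $i<N$,
the first formulas in \eqref{der} and \eqref{der2} show that
$\partial F_{N+1,N}=0$ and $\partial'E_{N,N+1}=0$. Thus
$[e_i[1],f_N[q]\,]=0$ and $[f_i[1],e_N[p]\,]=0$. Applying $\ad\pi_{ir}$
completes the proof of \eqref{ef}.

By \eqref{one} the element $e_*$ commutes with $T_{kl}(u)$ for $k>0$ and
$0<l<N-1$. Hence it commutes with $f_i[q]$ for $i<N-1$. To prove
\eqref{star}, reduce to $N=2$. Let $\partial_*=\ad e_*$, an odd
derivation. For the positions $a=1,2,3$ of parities $\bar a=0,0,1$ the
relation \eqref{one} gives
$$
\partial_*G_{a1}=\de_{a3}\,G_{11}+(-1)^{\bar a}G_{a3},\qquad
\partial_*G_{a2}=\de_{a3}\,G_{12}-(-1)^{\bar a}G_{a4}.
$$
Since $F_{21}=G_{21}G_{11}^{-1}$, we get
$$
\partial_*F_{21}=(G_{23}-F_{21}G_{13})\,h_1^{-1}=h_1^{-1}h_2\,E_{23}.
$$
At $u=s-\half$ this equals $-k_1(s)\,e_2[1/\ze_{12}(s,z)]$, which proves
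\eqref{star} for $i=1$.

Let $\phi=(\phi_1,-F_{32},1,0)$ be the third row of $F^{-1}$. Its first
two entries are odd, and $\phi\,G=(0,0,h_3,h_3E_{34})$. Applying
$\partial_*$ to the first two entries of $\phi\,G$ gives
$$
\sum_{a\le2}(\partial_*\phi_a)\,G_{a1}=h_3-G_{11},\qquad
\sum_{a\le2}(\partial_*\phi_a)\,G_{a2}=-h_3E_{34}-G_{12}.
$$
Multiply the first equality by $E_{12}$ on the right and subtract the
second. The result is
$$
\partial_*F_{32}=h_3\,(E_{12}+E_{34})\,h_2^{-1}.
$$
Put $u=s-1$. By \eqref{refl} we have
$E_{12}+E_{34}=(2s-1)\,e_1[1/((s-\half)^2-z^2)]$. Moving $h_2^{-1}$ to
the left by \eqref{he}, we get
$\partial_*F_{32}=(2s-1)\,k_2(s^2)\,e_1[1/\ze_{21}(s^2,z)]$. This proves
\eqref{star} for $i=2$.
\end{proof}

%======================================================================
\Sec{s7}

Put $\varrho=\sum_{i=1}^N(N+\half-i)\,T^{(1)}_{ii}$. By \eqref{one} we
have $[\varrho,G_{ab}(u)]=(b-a)\,G_{ab}(u)$. The eigenvalues of
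$\ad\varrho$ will be called \emph{heights}. Let $\EC$ and $\FC$ be the
non-unital algebras generated by the coefficients of the off-diagonal
entries of $E(u)$ and $F(u)$ respectively.

\begin{proposition}\label{P4}
The algebra $\EC$ is generated by the elements $e_i[p]$ and $e_*$. The
algebra $\FC$ is generated by the elements $f_i[p]$.
\end{proposition}

\begin{proof}
By induction on the height, it suffices to show that these elements span
$\EC/\EC^2$ and $\FC/\FC^2$. By \eqref{refl} and Proposition \ref{P1} the
coefficients of all $E_{a,a+1}(u)$ and $F_{a+1,a}(u)$ have the form
$e_i[p]$ and $f_i[p]$.

We have $\partial\EC\subset\EC^2$. So for $k<l$ the second formula in
\eqref{der} gives
$$
E_{k,l+1}\,X_{l+1,l}\equiv X_{k,k-1}\,E_{k-1,l}\pmod{\EC^2},
$$
where terms with subscripts out of range are zero. Let $b-a\ge2$. Taking
$(k,l)=(a,b-1)$ and a suitable $i$ shows that $E_{ab}\equiv0$, unless
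$b=N+1$ or $a+b=2N+2$. Taking $(k,l)=(a+1,b)$ shows that
$E_{ab}\equiv0$, unless $a=N$ or $a+b=2N$. This leaves only
$E_{N-1,N+1}$ and $E_{N,N+2}$. By taking $(k,l)=(N,N+1)$ we see that
their sum is congruent to zero. By \eqref{der2} the transposed statements
hold for $F(u)$ modulo $\FC^2$. Thus we can reduce to $N=2$, and consider
only
$$
E_{13}(s-\half)=x\Bigl[\frac1{s-z}\Bigr]
\qquad\text{and}\qquad
F_{31}(s-\half)=y\Bigl[\frac1{s-z}\Bigr].
$$

The relations \eqref{rel} of $T_{11}$ with $T_{1,-2}$ and $T_{-2,1}$ have
the same form as those with $T_{12}$ and $T_{21}$. Hence $\ad\pi_{11}$
maps $x[p]$ to $-x[zp]$ and $y[p]$ to $y[zp]$. By \eqref{pi} it preserves
the parts of $\EC^2$ and $\FC^2$ of heights $2$ and $-2$. By \eqref{one}
$$
2\,y[1]=2\,T^{(1)}_{-2,1}=[\,T^{(1)}_{-2,2},T^{(1)}_{21}]\in\FC^2,
$$
so that $y[p]\in\FC^2$ for every $p$. Next, \eqref{refl2} and
$E_{13}+E_{24}\equiv0$ give $E_{13}(u)+E_{13}(-u-1)\equiv0$. Thus
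$x[z]\in\EC^2$, and so $x[z^r]\in\EC^2$ for all $r\ge1$. The remaining
coefficient is $x[1]=-e_*$.
\end{proof}

%======================================================================
\Sec{s8}

Let $L$ be any irreducible finite-dimensional $\XpN$-module. Take an
eigenspace of $\varrho$ whose eigenvalue has the largest real part. It is
annihilated by $\EC$, and contains a homogeneous common eigenvector $\xi$
of $Z(u),h_1(u),\dots,h_N(u)$. We call a vector with these properties a
\emph{highest vector}. In view of \eqref{hN} we can write
$$
h_i(u)\,\xi=\lambda_i(u)\,\xi,\qquad k_i(z)\,\xi=\psi_i(z)\,\xi
\qquad\text{for}\quad i=1,\dots,N.
$$
For a word $\ii=(i_1,\dots,i_n)$ and $q=q_1(z_1)\cdots q_n(z_n)$ put
$f_\ii[q]=f_{i_1}[q_1]\cdots f_{i_n}[q_n]$. Extend this notation linearly
to all polynomials $q$.

By Proposition \ref{P4} and the remark before \eqref{hN}, the algebra
$\XpN$ is generated by $e_i[p]$, $e_*$, $f_i[p]$ and the coefficients of
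$Z(u),h_1(u),\dots,h_N(u)$. So Propositions \ref{P2} and \ref{P3} show
that the vectors $f_\ii[q]\,\xi$ span a submodule, which must be $L$. For
$\nn=(n_1,\dots,n_N)$ let $L_\nn$ be the span of those where $\ii$ has
$n_i$ letters $i$. These are the distinct weight spaces for the elements
$T^{(1)}_{ii}$. Let $\xi^*$ be the functional which is $1$ at $\xi$ and
vanishes on all $L_\nn$ with $\nn\ne0$.

\begin{lemma}\label{L1}
The functionals $\xi^*\ee$, where $\ee$ ranges over the monomials in the
elements $e_i[p]$ and $e_*$, span the dual space $L^*$.
\end{lemma}

\begin{proof}
Suppose they all vanish at a non-zero $x\in L_\nn$. Take a longest $\ee$
with $\ee\,x\ne0$. Then $\ee\,x$ lies in some $L_{\nn'}$ with
$\nn'\ne0$. By Proposition \ref{P4} it is annihilated by $\EC$, hence by
all $G_{ab}(u)$ with $a<b$. Order the generators of $\XpN$ so that the
coefficients of these series come last. We see that the submodule
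generated by $\ee\,x$ does not contain $\xi$, a contradiction.
\end{proof}

Take $n_i$ variables of \emph{colour} $i$ for each $i$. Given a word
$\ii$, name them $z_1,\dots,z_n$ so that $z_a$ has colour $i_a$, keeping
the order within each colour. Let $\Alt$ be the alternating sum over the
permutations of variables which preserve the colours. In a word we may
declare as \emph{joined} some disjoint pairs of adjacent positions, each
pair carrying the colours $N-1$ and $N$ in either order. Let $I_\nn$ be
the span of the polynomials
\begin{equation}\label{alt}
\Alt\Bigl(\,p(z_1,\dots,z_n)
\prod_{\substack{a<b\\ \text{not joined}}}\ze_{i_ai_b}(z_a,z_b)\Bigr)
\end{equation}
for all words, all choices of joined pairs and all polynomials $p$. For
$A\in I_\nn$ put
\begin{equation}\label{pair}
\langle A,\ii,q\rangle=\Res_{z_n}\cdots\Res_{z_1}
\frac{A\,q\,\prod_a\psi_{i_a}(z_a)}{\prod_{a<b}\ze_{i_ai_b}(z_a,z_b)}\,.
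\end{equation}

\begin{proposition}\label{P5}
For each $A\in I_\nn$ the rule
$f_\ii[q]\,\xi\mapsto\langle A,\ii,q\rangle$ defines a linear functional
on $L_\nn$. Every linear functional on $L_\nn$ arises in this way.
\end{proposition}

\begin{proof}
Abbreviate $\ze_{i_ai_b}(z_a,z_b)$, $g_{i_ai_b}(z_a,z_b)$ and
$\psi_{i_a}(z_a)$ to $\ze(a,b)$, $g(a,b)$ and $\psi(a)$. Let
$\sigma_b=(-1)^m$ where $m$ is the number of $a>b$ with $i_a=i_b$. For
monomials $\ee$ define alternating polynomials $A_\ee$ by $A_1=1$ and
\begin{align*}
A_{\ee\,e_j[p]}&=\sum_{b:\ i_b=j}\sigma_b\,A_\ee^{\,b}\;p(z_b)
\prod_{a\ne b}\ze(a,b),\\
A_{\ee\,e_*}&=\sum_{\substack{b<c\\ \{i_b,i_c\}=\{N-1,N\}}}
\sigma_b\,\sigma_c\,A_\ee^{\,bc}\prod_{a\ne b,c}\ze(a,b)\,\ze(a,c).
\end{align*}
The superscripts indicate the omitted variables. Thus $A_\ee$ has the
form \eqref{alt}, with a joined pair for each factor $e_*$. Here $p$ is
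any product of polynomials in the single unjoined variables. The two
polynomials $\ze_{N-1,N}(x,z)$ and $\ze_{N,N-1}(z,x)$ generate the ideal
$(x,z-\frac14)$, which is complementary to $\CC$ in $\CC[x,z]$. So any
dependence of $p$ on a joined pair can be removed by adding terms where
that pair is unjoined, in one order or the other. Hence the $A_\ee$ of
weight $\nn$ span $I_\nn$.

By Lemma \ref{L1} it remains to prove that for these monomials
\begin{equation}\label{claim}
\xi^*(\ee\,f_\ii[q]\,\xi)=(-1)^{n_N(n_N-1)/2}\,
\langle A_\ee,\ii,q\rangle.
\end{equation}
We use induction on the length of $\ee$. By \eqref{ef} and \eqref{kf},
applying $e_j[p]$ to $f_\ii[q]\,\xi$ gives a sum over the positions $b$
of colour $j$. In each summand the letter $i_b$ is deleted, and $q$ is
replaced by
$$
\Res_{z_b}\ q\;p(z_b)\,\psi(b)\prod_{a>b}g(b,a).
$$
By \eqref{star}, applying $e_*$ gives a sum over the pairs $b<c$ with the
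colours $N-1$ and $N$ in either order. Both letters are deleted, and $q$
is replaced by
$$
\Res_{z_c}\Res_{z_b}\ q\;\frac{\psi(b)\,\psi(c)}{\ze(b,c)}
\prod_{a>b,\ a\ne c}g(b,a)\ \prod_{a>c}g(c,a).
$$
Whenever a letter $N$ is deleted, there is also a factor $-1$ for each
letter $N$ before it.

Now substitute the recursions for $A_\ee$ into \eqref{pair}. For a
deleted position $b$ and a retained position $a$, the factor $\ze(a,b)$
cancels if $a<b$. If $a>b$, it leaves $\ze(a,b)/\ze(b,a)$. When $i_b<N$,
the product of these ratios by $\sigma_b$ is the product of the
$g(b,a)$. When $i_b=N$, the ratios are the $g(b,a)$ themselves, and
$\sigma_b$ is $(-1)^{n_N-1}$ times the sign described above. So the
summands match, which proves \eqref{claim}.
\end{proof}

For $n=1$ this shows that the bilinear form $\Res_z\,p\,q\,\psi_i$ on
$\CC[z]$ has finite rank. Hence every $\psi_i(z)$ is the expansion of a
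rational function.

%======================================================================
\Sec{s9}

The vertices of the quiver $\Gamma$ are the pairs $(i,c)$ with
$1\le i\le N$ and $c\in\CC$, where $(N,c)$ is identified with $(N,-c)$.
We call $i$ the \emph{row} of the vertex. The arrows are
$$
(i,c)\to(i,c+1)\quad\text{for } i<N,\qquad
(i,c)\to(j,c-\half)\quad\text{for } |i-j|=1.
$$
Choose a representative in each pair of opposite complex numbers. Call an
arrow \emph{twisted} if, as written above, it has an end $(N,c)$ where
$c$ is not the chosen representative. The quiver has no loops and no
multiple arrows. For $N>1$ it has just one oriented $2$-cycle, on the
vertices $(N-1,0)$ and $(N,\half)$. If there is no arrow $\ga'\to\ga$,
put $\ze_{\ga\ga'}=1$. Otherwise put
$$
\ze_{\ga\ga'}(y,y')=
\begin{cases}
y+y'&\text{if the arrow is twisted,}\\
y-y'^{\,2}&\text{if }\ga=(N,0),\\
y^2-y'&\text{if }\ga'=(N,0),\\
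y-y'&\text{in all other cases.}
\end{cases}
$$

For $\ga=(i,c)$ put $z(\ga)=c$ if $i<N$, and $z(\ga)=c^2$ if $i=N$. Let
$\ww(\ga)$ be the order of the pole of $\psi_i$ at $z(\ga)$, counted
negatively for a zero. Put $\ww^\pm=\max(\pm\ww,0)$. For any finitely
supported function $\vv$ from the vertices to the non-negative integers,
let $L_\vv\subset L$ be the generalized eigenspace of
$h_1(u),\dots,h_N(u)$ with the eigenvalues
$$
\lambda_a(u)\prod_{\ga=(i,c)}\eta_{ai}(u,z(\ga))^{\vv(\ga)},
\qquad a=1,\dots,N.
$$

An \emph{ordering} of $\vv$ is a sequence $\bg=(\ga_1,\dots,\ga_n)$ in
which each $\ga$ occurs $\vv(\ga)$ times. Take $\vv(\ga)$ variables for
each $\ga$, and name them $y_1,\dots,y_n$ according to $\bg$ as before.
Now $\Alt$ will permute the variables of each vertex, and a joined pair
must carry the two vertices of the $2$-cycle. Let $I_\vv$ be the span of
the polynomials
$$
\Alt\Bigl(\,p(y_1,\dots,y_n)
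\prod_{\substack{a<b\\ \text{not joined}}}
\ze_{\ga_a\ga_b}(y_a,y_b)\Bigr)
$$
for all orderings, all choices of joined pairs and all $p$. Put
\begin{gather*}
B_\bg=\CC[y_1,\dots,y_n]/(D_1,\dots,D_n)
\quad\text{where}\quad
D_a=y_a^{\ww^+(\ga_a)}\prod_{b>a}\ze_{\ga_a\ga_b}(y_a,y_b),\\
\theta=\prod_a y_a^{\ww^-(\ga_a)}.
\end{gather*}

\begin{theorem}\label{T1}
Any irreducible finite-dimensional $\XpN$-module $L$ is the direct sum of
the subspaces $L_\vv$. The dual of $L_\vv$ is isomorphic to the image of
the linear map
\begin{equation}\label{map}
I_\vv\to\bigoplus_\bg B_\bg:\ A\mapsto(\theta A)_\bg\,,
\end{equation}
where $\bg$ ranges over the orderings of $\vv$.
\end{theorem}

Give degree $2$ to the variables of the vertex $(N,0)$ and degree $1$ to
the others. Then the algebras $B_\bg$ are graded. They are
finite-dimensional, since $D_a$ is monic in $y_a$ and involves no earlier
variable. So only finitely many monomials $p$ matter, and $\dim L_\vv$ is
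the rank of a finite integer matrix.

\begin{proof}
Write $\psi_i=\psi_i^-/\psi_i^+$ with coprime monic polynomials
$\psi_i^\pm$. For a word $\ii$ let $B_\ii$ be the quotient of
$\CC[z_1,\dots,z_n]$ by the $n$ polynomials
\begin{equation}\label{den}
\psi^+_{i_a}(z_a)\prod_{b>a}\ze_{i_ai_b}(z_a,z_b).
\end{equation}
Up to sign, \eqref{den} is monic in $z_a$. For a monic polynomial $D$
over a commutative ring $C$, the form $\Res_z(pq/D)$ on $C[z]/(D)$ is
perfect. Applying this $n$ times, we see that \eqref{pair} vanishes for
all $q$ if and only if $A\prod_a\psi^-_{i_a}(z_a)$ is zero in $B_\ii$. By
Proposition \ref{P5} the space $L_\nn^*$ is thus the image of the
resulting map $I_\nn\to\bigoplus_\ii B_\ii$.

This map is linear over the ring $\Lambda$ of polynomials symmetric in
each colour. By \eqref{he} the series $h_a(u)$ acts on its image as
multiplication by $\lambda_a(u)\prod_b\eta_{ai_b}(u,z_b)$. By \eqref{pi}
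the elements $\pi_{jr}$ act as the power sums, up to added constants. The
maximal ideals of $\Lambda$ correspond to the functions $\vv$ with sum
$n_i$ over each row $i$. Hence $L_\nn$ is the direct sum of these
$L_\vv$, and $L_\vv^*$ is the completion of $L_\nn^*$ at $\vv$.
Completion is exact on finitely generated $\Lambda$-modules, so we may
complete the map instead.

The completion of $\CC[z_1,\dots,z_n]$ is a direct sum of power series
rings, one for each ordering $\bg$ of $\vv$ with the rows
$i_1,\dots,i_n$. At $\ga=(i,c)$ use the local coordinate $y$ given by
$z=c+y$ if $i<N$. If $i=N$ and $c\ne0$ is the chosen representative, use
$z=(c+y)^2$. If $\ga=(N,0)$, use $z=y$. By inspection,
$\ze_{i_ai_b}(z_a,z_b)$ is then a unit multiple of
$\ze_{\ga_a\ga_b}(y_a,y_b)$. Also $\psi^\pm_{i_a}(z_a)$ is a unit
multiple of $y_a^{\ww^\pm(\ga_a)}$. So the target of our map becomes
$\bigoplus_\bg B_\bg$. The map becomes multiplication by $\theta$, up to
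a unit in each summand.

An alternating element of the completion is determined by its component
in one power series ring. Taking $p$ in \eqref{alt} from a single
summand, we find that this component is the alternating sum over the
variables of each vertex. The units are absorbed into $p$. The order
within a joined pair is immaterial. Unless the pair carries the
$2$-cycle, the omitted factor is a unit for one of the two orders, and
the pair can be unjoined. Thus the completion of $I_\nn$ is the version
of $I_\vv$ with power series $p$. As the $B_\bg$ are graded and
finite-dimensional, polynomials $p$ give the same image.
\end{proof}

%======================================================================
\Sec{s10}

Let $\KK_\ga$ be the algebra $\HH$ of quaternions for $\ga=(N,0)$, and
the field $\CC$ for the other vertices. Take right $\KK_\ga$-vector
spaces $V_\ga$ and $W^\pm_\ga$ of dimensions $\vv(\ga)$ and
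$\ww^\pm(\ga)$. A quaternionic space is also a complex one, via
$\CC\subset\HH$. A \emph{framed representation} consists of
$\KK_\ga$-linear maps $W^+_\ga\to V_\ga\to W^-_\ga$, and of a map
$V_{\ga'}\to V_\ga$ for every arrow $\ga'\to\ga$. The latter map is
complex antilinear if the arrow is twisted, and complex linear otherwise.
A \emph{subspace} of $V$ will mean a collection of $\KK_\ga$-subspaces of
the $V_\ga$. It is a \emph{subrepresentation} if the arrows preserve it.
Call $V$ \emph{stable} if no proper subrepresentation contains the image
of $W^+$.

For stable $V$, the words of bounded length in the arrows and the
imaginary units, applied to a basis of $W^+$, give spanning families in
all $V_\ga$. Hence the connected group $\prod_\ga GL(V_\ga)$ acts freely
and properly on the open set of stable framed representations. The
quotient
$$
M=M(\vv,\ww)
$$
is an orientable real manifold, possibly empty. It is a vector bundle
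over the submanifold $M^0$ where the maps to $W^-$ vanish. Homology and
cohomology will have complex coefficients.

Attach to a complex line bundle its first Chern class $y$. Attach to a
quaternionic line bundle with the Chern roots $\pm t$ the class $y=t^2$.
Let $\ell,\ell'$ be line bundles over $\KK_\ga,\KK_{\ga'}$ with the
classes $y,y'$. Up to sign, the bundle of maps $\ell'\to\ell$ allowed for
an arrow $\ga'\to\ga$ has the Euler class $\ze_{\ga\ga'}(y,y')$. If
$\ga=\ga'$, the bundle of $\KK_\ga$-linear maps has the Euler class
$\pm(y-y')$. Polynomials symmetric in the variables of each vertex define
characteristic classes of the bundles $V_\ga$ on $M$.

Take an ordering $\bg$ of $\vv$, possibly with joined pairs. Consider the
bundle over $M$ of flags of subspaces
$0=V^0\subset V^1\subset\dots\subset V^n=V$, where $V^a/V^{a-1}$ is a
line at the vertex $\ga_a$. Let $y_a$ be the class of this line. Define
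the submanifold $Y$ of the flag bundle by two conditions. The maps to
$W^-$ must vanish, and each $V^a$ must be a subrepresentation unless
$a,a+1$ are joined. The projection $Y\to M$ is proper, so there is a
Gysin map $H^*(Y)\to H^*(M)$. If no pairs are joined, write $Y=Y_\bg$.
Put
$$
\Delta=\prod_{a<b,\ \ga_a=\ga_b}(y_a-y_b).
$$
Let $\Omega\subset H^*(M)$ be the span of the Gysin images of the
polynomials in $y_1,\dots,y_n$, taken for all manifolds $Y$.

\begin{lemma}\label{L2}
The space $\Omega$ consists of the classes $\theta A/\Delta$ with
$A\in I_\vv$.
\end{lemma}

\begin{proof}
For a fixed flag, the conditions defining $Y$ cut out a linear subspace
of the space of framed representations. So $Y$ is the zero set of a
transversal section of the corresponding quotient bundle. The Euler class
of this bundle is $\pm\,\theta\prod\ze_{\ga_b\ga_a}(y_b,y_a)$, where the
product is over the unjoined pairs $a<b$. Integration along the fibres of
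the flag bundle maps a polynomial $p$ to $\pm\Alt(p)/\Delta$. This holds
for quaternionic flags as well as for complex ones. Reversing the
ordering, we get the spanning set of $I_\vv$.
\end{proof}

\begin{lemma}\label{L3}
The manifold $Y_\bg$ is compact, and its cohomology is generated by
$y_1,\dots,y_n$. For any polynomial $p$, with a sign independent of $p$,
\begin{equation}\label{int}
\int_{Y_\bg}p=\pm\Res_{y_n}\cdots\Res_{y_1}
\frac{p\,\Delta}{D_1\cdots D_n}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ga=\ga_1$ and $\bar V=V/V^1$. This defines a map from $Y_\bg$ to
the manifold for $(\ga_2,\dots,\ga_n)$. Let $J$ be the direct sum of
$W^+_\ga$ and of the spaces $\bar V_{\ga'}=V_{\ga'}$ over the arrows
$\ga'\to\ga$. Here a summand is conjugated if its arrow is twisted, and
its scalars are extended to $\HH$ if $\ga=(N,0)$. The maps into the
vertex $\ga$ combine to a $\KK_\ga$-linear map $J\to V_\ga$. The maps out
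of $V_\ga$ factor through $\bar V_\ga$. Moreover, $V$ is stable if and
only if $\bar V$ is stable and $J\to V_\ga$ is surjective.

So our map is the bundle of hyperplanes in the kernel $J'$ of
$J\to\bar V_\ga$. As a polynomial in $y_1$, the Euler class of
$\operatorname{Hom}_{\KK_\ga}(J',V^1)$ is
$$
\pm\,D_1\Big/\prod_{b>1,\ \ga_b=\ga}(y_1-y_b).
$$
Integration along the fibres of a complex or quaternionic projective
bundle amounts to dividing by this polynomial and applying $\Res_{y_1}$.
This includes the case $J'=0$, when $Y_\bg$ is empty. The lemma follows
by induction on $n$.
\end{proof}

%======================================================================
\Sec{s11}

The proof of the next lemma is a real version of the argument of
Bia{\l}ynicki-Birula \cite{BB}.

\begin{lemma}\label{L4}
The images of the maps $H_*(Y_\bg)\to H_*(M)$ span $H_*(M)$.
\end{lemma}

\begin{proof}
We may replace $M$ by $M^0$. For $V\in M^0$ let $V_{\le0}$ be the image
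of $W^+$. Let $V_{\le k}$ be the subspace spanned by $V_{\le k-1}$ and by
its images under the arrows. The \emph{type} of $V$ is the sequence
$d=(d_0,d_1,\dots)$ of the dimension vectors of the $V_{\le k}$. The
points of type $d$ form a locally closed submanifold $M_d$. Indeed, for a
fixed filtration they form an open subset of a linear subspace, and the
filtration is recovered smoothly from the point. Let $C_d\subset M_d$
consist of the graded representations $V=\bigoplus_kV_k$, where $W^+$
maps to $V_0$ and the arrows map $V_k$ to $V_{k+1}$. Multiplying all
arrows by a real number $t\to0$ retracts $M_d$ onto $C_d$. Choosing
$V_0,V_1,\dots$ in turn shows that $C_d$ is a tower of complex and
quaternionic Grassmann bundles. So it is simply connected, and its
cohomology is generated by the characteristic classes of the $V_k$.

Let $Y_d$ be the manifold of points $V\in M^0$ together with filtrations
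$V=V_{\ge0}\supset V_{\ge1}\supset\dots$ such that the arrows map
$V_{\ge k}$ to $V_{\ge k+1}$, and $V/V_{\ge k+1}$ has the dimension
vector $d_k$. Refining the filtration gives a flag bundle $Y_\bg\to Y_d$
for a suitable $\bg$. So $Y_d$ is compact, and $H_*(Y_\bg)\to H_*(Y_d)$
is surjective. It is also orientable, for the same reason as $M$.

At any point of $Y_d$ the stability gives $V_{\le k}+V_{\ge k+1}=V$.
Hence the type of this point is at least $d$ in every component. If it
equals $d$, the two filtrations are opposite and define a grading. Thus
the preimage of $M_d$ in $Y_d$ is $C_d$. Further, the map $Y_d\to M^0$ is
transversal to $M_d$. To see this at a graded point, give degree $l-k-1$
to a component $V_k\to V_l$ of an arrow, and degree $l$ to a map
$W^+\to V_l$. The deformations of non-positive degree are tangent to
$M_d$, and those of non-negative degree lift to $Y_d$.

List the types so that componentwise larger ones come first. Let $O_d$ be
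the union of the strata up to and including $M_d$. By semicontinuity of
rank, $O_d$ is open and $M_d$ is closed in it. The manifold $Y_d$ maps to
$O_d$. Using the Thom isomorphism, form the composition
$$
H_*(Y_d)\to H_*(O_d)\to H_*(O_d,O_d\setminus M_d)
\cong H_*(M_d)\cong H_*(C_d).
$$
By transversality it is Poincar\'e dual to the restriction
$H^*(Y_d)\to H^*(C_d)$. This restriction is surjective, since the bundles
$V_k$ extend to $Y_d$ as $V_{\ge k}/V_{\ge k+1}$. So $H_*(O_d)$ is
spanned by the images of $H_*(Y_d)$ and $H_*(O_d\setminus M_d)$.
Induction along the list completes the proof.
\end{proof}

\begin{theorem}\label{T2}
For any irreducible finite-dimensional $\XpN$-module $L$ and any $\vv$,
the dual of $L_\vv$ is isomorphic to the subspace
$\Omega\subset H^*(M(\vv,\ww))$. Unless the support of $\vv$ contains
both vertices of the $2$-cycle,
$$
\Omega=\operatorname{im}\bigl(\,H^*_c(M(\vv,\ww))\to
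H^*(M(\vv,\ww))\,\bigr).
$$
\end{theorem}

\begin{proof}
By Lemma \ref{L4} the class $\theta A/\Delta$ is zero if and only if its
pullback to every $Y_\bg$ is zero. By Lemma \ref{L3} and Poincar\'e
duality, the latter means that the iterated residue of
$q\,\theta A/(D_1\cdots D_n)$ vanishes for all polynomials $q$. As in the
proof of Theorem \ref{T1}, this says that $\theta A=0$ in $B_\bg$. So the
surjection $I_\vv\to\Omega$ of Lemma \ref{L2} has the same kernel as
\eqref{map}, and the first statement follows from Theorem \ref{T1}.

If no pairs can be joined, Lemmas \ref{L3} and \ref{L4} show that
$\Omega$ is spanned by the Poincar\'e duals of all classes in $H_*(M)$.
These form the image of $H^*_c(M)$.
\end{proof}

The exception is necessary. Take $N=2$ and $L=\rho_{-1/2}$, so that
$\ww(1,0)=1$ and $\ww(2,\half)=0$. Let $\vv$ be $1$ at these two vertices
and $0$ elsewhere. Then $M\cong\mathbb R^2$, and the image of $H^*_c(M)$
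is zero. But the joined pair gives $Y=M$, so that $\dim L_\vv=1$. This is
the weight space $\CC\ep_2$.

%======================================================================
\Sec{s12}

On a highest vector $h_a(u)$ acts as $G_{aa}(u)$. So a tensor product of
highest vectors is a highest vector, and their eigenvalues multiply. It
generates a submodule with an irreducible quotient, for which $\ww$ is
the sum of the functions $\ww$ of the factors.

\begin{corollary}\label{C1}
Suppose that no connected component of $\Gamma$ meets the supports of the
functions $\ww$ for both irreducible modules $L$ and $L'$. Then $L\ot L'$
is irreducible.
\end{corollary}

\begin{proof}
The map \eqref{map} is the tensor product of such maps over the
components of $\Gamma$. On a component where $\ww=0$ but $\vv\ne0$, we
have $D_n=1$ and the map is zero. So the irreducible subquotient
described above has the dimension $\dim L\cdot\dim L'$.
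\end{proof}

We will need modules with a prescribed $\ww$. Let $\de_\ga$ be the
indicator function of a vertex $\ga$.

\begin{lemma}\label{L5}
Let $N>1$. Any finite list of pairs $(k,c)$ with $1\le k\le N$ determines
an irreducible finite-dimensional $\YpN$-module such that outside of the
first row
$$
\ww=\sum_{(k,c)}\,(\de_{(k,c)}-\de_{(k,c+1)}).
$$
\end{lemma}

\begin{proof}
In a tensor product of representations $\rho_t$, take the span of the
products of $\ep_{-1},\dots,\ep_{-N}$. For $i,j>0$ it is annihilated by
$T_{i,-j}(u)$, while the $T_{ij}(u)$ act on it as in the tensor product
of the $\YN$-modules $T_{ij}(u)\mapsto\de_{ij}+\ep_{ij}/(u+t)$. For a
pair $(k,c)$ put $t=k/2-c-1$ and take
$\rho_{t-k+1}\ot\dots\ot\rho_t$. By the usual fusion for $\YN$, see
\cite[Chapter 6]{M}, the antisymmetrization of
$\ep_{-1}\ot\dots\ot\ep_{-k}$ is a highest vector for $\YN$. It has
$\lambda_i(u)=1+(u+t)^{-1}$ for $i\le k$ and $\lambda_i(u)=1$ for $i>k$.
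By Proposition \ref{P4} it is a highest vector for $\XpN$ too.

On this vector $Z(-u)$ acts as $A_N(-u)A_N(-u-1)^{-1}$. So $h_{N+1}(u)$
acts as $\lambda_N(-u-N)^{-1}$ by \eqref{hN}. Hence $\psi_i=1$ for
$i\ne k$, while
$$
\psi_k(z)=\frac{z-c-1}{z-c}\quad\text{if } k<N,\qquad
\psi_k(z)=\frac{z-(c+1)^2}{z-c^2}\quad\text{if } k=N.
$$
Take the tensor product of these vectors over the list. For each factor
$\rho_{t'}$ used, add a factor $\rho_{-t'}$ with the vector $\ep_{-1}$.
This alters only $\psi_1$, and makes the eigenvalue of $Z(u)$ even in
$u$. Dividing $T(u)$ by the square root of this eigenvalue gives
$Z(u)=1$, and keeps all $\psi_i$. Now take the irreducible quotient of
the submodule generated by our vector.
\end{proof}

%======================================================================
\Sec{s13}

Let $\Sigma$ be a finite full subquiver of $\Gamma$ which avoids $(N,0)$
and has no isolated vertices. Suppose that each of its vertices is a
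source or a sink. Let $\beta$ be a non-negative integer function on its
vertices, with equal sums over the sources and over the sinks. A
\emph{labelling} puts non-negative integers on the arrows of $\Sigma$, so
that the labels at each vertex $\ga$ add up to $\beta(\ga)$. Its
\emph{sign} is $(-1)^m$, where $m$ is the sum of the labels of the
twisted arrows.

\begin{lemma}\label{L6}
Let $\vv$ be the indicator function of the vertices of $\Sigma$. Suppose
that $\ww=\beta+1$ at the sources and $\ww=1-\beta-\deg$ at the sinks,
the degrees being taken in $\Sigma$. Then $\dim L_\vv=0$ if the signs of
all labellings add up to zero, and $\dim L_\vv=1$ otherwise.
\end{lemma}

\begin{proof}
Here $M^0$ is a tower of complex projective bundles. Each source $\sigma$
contributes a projective space of dimension $\beta(\sigma)$. Each sink
$\tau$ contributes a fibre of dimension $\deg\tau-1$. The vector bundle
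$M\to M^0$ has the Euler class
$$
\pm\,\theta=\pm\prod_\tau y_\tau^{\,\beta(\tau)+\deg\tau-1},
$$
which is of top degree. By Theorem \ref{T2} and the Thom isomorphism,
$L_\vv^*\cong\theta\,H^*(M^0)$. So it remains to integrate $\theta$. By
\eqref{int} the fibre at $\tau$ gives the complete symmetric polynomial
of degree $\beta(\tau)$ in the classes $\pm y_\sigma$ with
$\sigma\to\tau$. The minus sign occurs for the twisted arrows. The
coefficient at $\prod_\sigma y_\sigma^{\beta(\sigma)}$ in the product of
these polynomials is the sum of the signs.
\end{proof}

Consider a planar multigraph with a non-negative integer $\beta(x)$ at
each vertex $x$. Call an orientation \emph{admissible} if every $x$ has
the indegree $\beta(x)$. Suppose that one exists. Mark an edge, and let
$m_+$ and $m_-$ count the admissible orientations with the two directions
of that edge.

\begin{proposition}\label{P6}
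From these data one can construct in polynomial time a number $N$, a list
of pairs $(k,c)$ with $2c\in\ZZ$, and a function $\vv$, all written in
unary, such that for the $\YpN$-module $L$ of Lemma \ref{L5}
$$
\dim L_\vv=\begin{cases}0&\text{if } m_+=m_-\,,\\
1&\text{if } m_+\ne m_-\,.\end{cases}
$$
\end{proposition}

\begin{proof}
Discard the isolated vertices. Inserting a vertex with $\beta=1$ into an
edge does not affect the admissible orientations. So we may assume that
the graph is simple, with a new vertex $o$ inside the marked edge. Give
every edge the \emph{capacity} $1$. An admissible orientation is a way to
split each capacity between the two ends of its edge, in non-negative
integers, so that every $x$ receives $\beta(x)$.

Replace any vertex $x$ of degree above $3$ by two vertices, both with the
value $\beta(x)$, connected by an edge of capacity $\beta(x)$. One of
them takes two consecutive edges of $x$, and the other takes the rest.
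This preserves planarity and gives a bijection on the splittings. So we
may assume that all degrees are at most $3$.

The vertices $(i,c)$ with $1<i<N$ and $c\in(N-i)/2+\ZZ$ form a strip of
the triangular lattice. Every arrow lowers $2c$ by $1$ modulo $3$.
Deleting the vertices with $2c\equiv1$ leaves a strip of the hexagonal
lattice. Its sources have $2c\equiv0$ and its sinks have $2c\equiv-1$.
Add the vertex $(N,c_0)$, where $c_0$ is a positive multiple of $3$. It
is a source with two arrows, which lead to the sinks
$(N-1,\pm c_0-\half)$ on the border of the strip. Exactly one of these
two arrows is twisted, and no other arrow here is.

By \cite{FPP} we can find in polynomial time a straight line drawing of
our graph on a grid of polynomial size, with $o$ at a corner of the
convex hull. Magnify it by a polynomial factor, so that the edges are far
apart except near their common ends. Lead the two edges at $o$ to the
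above two sinks. Move the other vertices to nearby sources, and follow
the edges by chordless lattice paths which leave each vertex in different
directions. With $N$ and $c_0$ of polynomial size, we obtain a full
subquiver $\Sigma$ which is a subdivision of our graph. All the old
vertices are sources, and $o=(N,c_0)$.

Each edge has acquired an odd number of inner vertices. Let $\beta$ at
these vertices be the capacity of the edge. Then the labellings of
$\Sigma$ correspond bijectively to the splittings. In particular a
labelling exists, so the sums of $\beta$ over the sources and sinks
agree. The label of the twisted arrow records the direction of the marked
edge. Hence the signs add up to $\pm(m_+-m_-)$.

It remains to obtain the values of $\ww$ required in Lemma \ref{L6}. If
$(i,c)$ occurs $\mu(i,c)$ times in the list, then
$\ww(i,c)=\mu(i,c)-\mu(i,c-1)$ for $1<i<N$. In each such row we can
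prescribe these differences on an interval covering $\Sigma$, starting
from a large enough value of $\mu$ of polynomial size. Finally, put
$(N,c_0)$ in the list twice.
\end{proof}

%======================================================================
\Sec{s14}

An integer function belongs to the class $\mathsf{GapP}$ if it is a
difference of two functions from $\#\mathsf P$. This is the standard
meaning of having a signed counting formula. The class $\mathsf{SPP}$
consists of the languages whose indicator functions lie in
$\mathsf{GapP}$. By \cite{FFK} we have
$\mathsf{SPP}^{\mathsf{SPP}}=\mathsf{SPP}$ and
$\mathsf{PP}^{\mathsf{SPP}}=\mathsf{PP}$. The counting hierarchy is the
union of the classes $\mathsf{PP},\mathsf{PP}^{\mathsf{PP}},\dots$ Regard
$\dim L_\vv$ as a function of the unary data in Proposition \ref{P6},
including $N$.

\begin{theorem}\label{T3}
If the multiplicity $\dim L_\vv$ for the irreducible $\YpN$-modules of
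Lemma \ref{L5} is a $\mathsf{GapP}$ function, then the counting hierarchy
collapses to $\mathsf{SPP}$. If its vanishing can be decided in the
polynomial hierarchy, then the polynomial hierarchy collapses.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the problem of deciding whether $m_+\ne m_-$. We will
show that $\mathsf P^{\#\mathsf P}\subset\mathsf{UP}^{\mathcal O}$, where
$\mathsf{UP}$ refers to non-deterministic polynomial time machines with
at most one accepting path.

By a $(p,q)$-\emph{edge} we mean a series-parallel graph with prescribed
indegrees and two dangling edges, which has the following property. In
every admissible orientation one dangling edge points in and the other
points out; there are $p$ such orientations in the forward direction and
$q$ in the backward one. An ordinary edge serves as a $(1,1)$-edge.
Reversal exchanges $p$ and $q$. Series connection multiplies the pairs
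componentwise. Now connect a $(p,q)$-edge and an ordinary edge in
parallel, from a new vertex with $\beta=2$ to a new vertex with
$\beta=1$. Attach a dangling edge to each new vertex. The result points
forward if exactly one of the two branches does, and backward if neither
does. So it is a $(p+q,q)$-edge. By doubling and adding $1$, we build a
$(p,1)$-edge of size linear in the number of binary digits of $p$. Hence
we build a $(q,p)$-edge in polynomial time for any positive $p,q$.
Substitute it for the marked edge, and mark one of its dangling edges.
Then $\mathcal O$ tests the equality $q\,m_+=p\,m_-$.

Counting the Eulerian orientations of planar $4$-regular graphs is
$\#\mathsf P$-hard \cite{GW}. These are the admissible orientations for
$\beta=2$, and they exist. We count them by removing the edges one at a
time, keeping the count positive. Mark any edge. Network flows decide in
polynomial time whether $m_+$ or $m_-$ is zero. If so, the direction of
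the edge is forced. Delete the edge, and lower $\beta$ at its head.
Otherwise guess coprime positive integers $p,q\le2^r$, where $r$ is the
number of edges. Reject unless $q\,m_+=p\,m_-$. Exactly one guess
survives, and the count equals $m_+(p+q)/p$. Here $m_+$ is the count for
the graph with the edge deleted and $\beta$ lowered at one end. When no
edges remain, the count is $1$. So exactly one path survives to the end,
and it computes the number of Eulerian orientations. This proves our
claim.

If $\dim L_\vv$ lies in $\mathsf{GapP}$, then
$\mathcal O\in\mathsf{SPP}$ by Proposition \ref{P6}. Therefore
$$
\mathsf{PP}\subset\mathsf{UP}^{\mathcal O}\subset
\mathsf{SPP}^{\mathsf{SPP}}=\mathsf{SPP}.
$$
Since $\mathsf{PP}^{\mathsf{SPP}}=\mathsf{PP}$, every level of the
counting hierarchy equals $\mathsf{SPP}$. If the vanishing of
$\dim L_\vv$ is decided at some level of the polynomial hierarchy, then
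$\mathsf P^{\#\mathsf P}$ lies in the next level. By Toda's theorem
\cite{T} so does the whole polynomial hierarchy.
\end{proof}

%======================================================================
\end{document}
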